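# Sharp error estimates for the Fokker–Planck approximation of the Becker–Döring equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of the Becker–Döring system, the equations for cluster sizes above a threshold $M$ are replaced by a Fokker–Planck equation. Stoltz and Terrier proved finite-time residual estimates for this approximation, for smooth data and a frozen monomer concentration. We estimate the difference between the solutions, for arbitrary data of finite mass and rates of order $n^\gamma$, $0\le\gamma<1$. In the supersaturated regime of Stoltz and Terrier, the relative $L^1$ error is $O((1+tM^\gamma)^{-1/2}+M^{-1/2})$, uniformly in $t\ge0$. We also treat time-dependent monomer concentrations and the nonlinear mass-conserving system, and we prove matching lower bounds.

## 1. Introduction

The Becker–Döring equations for the concentrations $c_n$ of clusters of size $n\ge2$ are
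$$\dot c_n=J_{n-1}-J_n,\qquad J_1=\beta_1z^2-\alpha_2c_2,\qquad J_n=\beta_nzc_n-\alpha_{n+1}c_{n+1}.\tag1$$
In the *driven* problem the monomer concentration $z(t)$ is prescribed. In the *nonlinear* problem $z=c_1$, and the mass $\sum_{n\ge1}nc_n$ is conserved; see [1, 11] for well-posedness. A formal Taylor expansion at large sizes gives
$$\partial_tf+\partial_xj=0,\qquad j=Ff-\tfrac12\partial_x(Df),\qquad F=\beta z-\alpha,\quad D=\beta z+\alpha.\tag2$$
Simulations use (1) for small sizes and (2) for large ones [7, 9].

**Previous results.** The best quantitative justification of (2) known to us is that of Stoltz and Terrier [15, §3.4]. They assume that $z$ is constant, that $F$ is positive, increasing and of order $x^\gamma$ with $\gamma\le1/2$, and that the initial profile is smooth with $k$-th derivative $O(x^{-k\gamma/2})$. They construct a function that satisfies (1) up to a residual $K(t)n^{-\gamma/2}$ and (2) up to a residual $K(t)x^{\gamma-1}$. The factor $K(t)$ typically grows exponentially. They do not estimate the difference between solutions.

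Scaling limits from (1) to first-order Lifshitz–Slyozov equations are proved in [3, 6, 11, 13, 14]; the diffusion disappears in these limits. Diffusive models are studied in their own right in [4, 5]. The survey [8] lists a satisfactory second-order approximation as an open problem. Local limit theorems such as [10] compare Markov chains with diffusions, but for bounded coefficients, on bounded time intervals, and without an interface.

**New results.** We prove:

1. an error estimate for rough data and time-dependent $z$, with no sign condition on $F$ and a constant independent of time (Theorem 1);
2. a relative error bound for all times in the regime of [15] (Corollary 2);
3. an error estimate for the nonlinear problem, in which each model determines its own monomer concentration (Theorem 3);
4. optimality of the rates (Theorem 4);
5. the pointwise rates of [15] for the actual error, without smoothness of the data (Theorem 5).

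The nonlinear estimate is not uniform in time. It holds on fixed intervals, and on intervals of length of order $M^{1-\gamma}$ for large clusters without nucleation.

## 2. Statement of the results

Fix $0\le\gamma<1$ and $\Lambda\ge2$. We assume that $0\le\beta_1\le\Lambda$ and that $\alpha_n=\alpha(n)$, $\beta_n=\beta(n)$ for $n\ge2$, where $\alpha,\beta\in C^2([2,\infty))$ are nonnegative and
$$|\alpha^{(k)}(x)|+|\beta^{(k)}(x)|\le\Lambda x^{\gamma-k},\qquad k=0,1,2.$$
A continuous function $z$ is *admissible* if $0\le z\le\Lambda$ and $D(t,x)\ge x^\gamma/\Lambda$ for $x\ge\Lambda$. The hypotheses of [15] imply these conditions for large $\Lambda$. Initial data are always nonnegative and of finite mass.

Unless stated otherwise, constants depend only on $\gamma$ and $\Lambda$, and the integer $M$ is larger than such a constant. Primes denote derivatives in $x$.

**The hybrid model.** On $S=\{2,\dots,M\}\cup(M,\infty)$ use the measure
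$$m=\sum_{n=2}^{M-1}\delta_n+\tfrac12\delta_M+1_{x>M}\,dx.$$
Put $\ell_n(x)=(1-|x-n|)_+$, and let $Ic=\sum_{n\ge2}c_n\ell_n$ be the piecewise linear interpolant. The hybrid model is
$$\begin{cases}\partial_tf(n)=J_{n-1}-J_n,&2\le n<M,\\ \tfrac12\partial_tf(M)=J_{M-1}-j(M+),\\ \partial_tf+\partial_xj=0,&x>M,\end{cases}\qquad f(0)=Ic(0).\tag3$$
Here $J_n$ is computed from the values $f(n)$, and $f(M)=f(M+)$. The middle equation is the balance law for a half cell.

Let $\mathcal V$ be the space of functions on $S$ whose restriction to $[M,\infty)$ is in $H^1$. A solution is a function in $L^\infty(0,T;L^2(m))\cap L^2(0,T;\mathcal V)$, for each $T$, such that
$$\int u\,(f(t)-f(0))\,dm=\int_0^t\Big[\sum_{n=1}^{M-1}J_n\,(u(n+1)-u(n))+\int_M^\infty ju'\,dx\Big]ds\tag4$$
for all $t$ and all compactly supported $u\in\mathcal V$, with $u(1)=0$. For admissible $z$ there is exactly one solution, and it is nonnegative (Proposition 6).

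**Theorem 1.** Let $c$ and $f$ solve (1) and (3) with the same admissible $z$. Let $t\ge0$, $0\le\theta\le1$ and $w(x)=(x+t^{1/(1-\gamma)})^\theta$. Then
$$\int w\,|f(t)-Ic(t)|\,dm\le C\sum_{n>M/2}\frac{w(n)c_n(0)}{\sqrt{1+tn^\gamma}}+C\int_0^t\sum_{n\ge M/5}w(n)\,n^{\gamma-3/2}c_n(s)\,ds.\tag5$$

Let $\mathcal N(t)=\sum_{n\ge M/5}c_n(t)$ be the number of large clusters.

**Corollary 2.** For all $t\ge0$,
$$\|f(t)-Ic(t)\|_{L^1(m)}\le C\big[(1+tM^\gamma)^{-1/2}+tM^{\gamma-3/2}\big]\sup_{s\le t}\mathcal N(s).$$
If moreover $F\ge x^\gamma/\Lambda$ for $x\ge\Lambda$, as in [15], then for all $t\ge0$,
$$\|f(t)-Ic(t)\|_{L^1(m)}\le C\big[(1+tM^\gamma)^{-1/2}+M^{-1/2}\big]\mathcal N(t).$$

The *nonlinear hybrid model* consists of (3), with an unknown continuous $z\ge0$, and the conservation law
$$z(t)+\int xf(t)\,dm=c_1(0)+\int xf(0)\,dm.\tag6$$
Write $\mu_p=\sum_{n\ge1}n^pc_n(0)$.

**Theorem 3.** Assume that $\alpha(x)\ge x^\gamma/\Lambda$ for $x\ge\Lambda$ and that $\mu_1\le\Lambda/2$. Then the nonlinear hybrid model has a solution on every interval $[0,T]$. Let $(z,f)$ be any solution, and let $c$ solve the nonlinear Becker–Döring system. Suppose that one of the following holds:

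* **(a)** $T$ is fixed; the constants and the lower bound on $M$ may then depend on $T$.
* **(b)** $\beta_1=0$, $c_n(0)=0$ for $2\le n\le M/2$, and $T=\kappa'M^{1-\gamma}$, where $\kappa'>0$ is a suitable constant.

Then, for $t\le T$ and $0\le\theta\le1$,
$$|z(t)-c_1(t)|\le CtM^{\gamma-2},\tag7$$
$$\int x^\theta|f(t)-Ic(t)|\,dm\le\frac{CM^{\theta-1}}{\sqrt{1+tM^\gamma}}+Ct^{3/2}M^{\gamma-2}(1+\mu_{\theta+\gamma/2}).\tag8$$

For $\theta\le1-\gamma/2$, only the mass enters (8). If $\mu_{1+\gamma/2}=O(M^{\gamma/2})$, for instance if all initial sizes are $O(M)$, the error in the mass norm ($\theta=1$) is $O((1+tM^\gamma)^{-1/2})$. Case (b) is the Lifshitz–Slyozov time scale, on which large clusters can change $z$ by an amount of order one.

**Theorem 4.** Let $\beta_1=0$ and $c_n(0)=M^{-1}1_{n=3M}$ for $n\ge2$. In the driven problem, assume $|F|\ge x^\gamma/\Lambda$ for $x\ge\Lambda$. In the nonlinear problem, assume the hypotheses of Theorem 3 and $|F(0,x)|\ge2x^\gamma/\Lambda$ for $x\ge\Lambda$. In both cases there is a constant $A$ such that
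$$M\int_M^\infty|f(t)-Ic(t)|\,dx\ge A^{-1}(tM^\gamma)^{-1/2}\qquad\text{whenever }A\le tM^\gamma\le M/A.$$

Thus Corollary 2 and the mass-norm rate in Theorem 3 are sharp throughout this range. Its upper end gives the order $M^{-1/2}$.

**Theorem 5.** Let $z$ be constant and admissible. For $t\le T$ and $m$-almost every $x$,
$$|f(t,x)-Ic(t)(x)|\le C_T\Big(\beta_1+\sup_{n\ge2}c_n(0)\Big)\big[(1+tx^\gamma)^{-1/2}+tx^{\gamma-1}\big].$$

## 3. Birth–death chains and well-posedness

The centred scheme for (2) with mesh one is exactly (1), an observation that [9, §2.3] attributes to Turkin and Bakai. We obtain (3) by refining the mesh above $M$.

Let $1/h$ be a positive integer and $S_h=\{2,\dots,M\}\cup\{M+h,M+2h,\dots\}$. Write $x^\pm$ for the neighbours of $x$, with $2^-=1$, and give $x$ the weight $m_h(x)=(x^+-x^-)/2$. Put
$$\nabla u(x)=\frac{u(x^+)-u(x^-)}{2m_h(x)},\qquad \Delta u(x)=\frac1{m_h(x)}\Big[\frac{u(x^+)-u(x)}{x^+-x}-\frac{u(x)-u(x^-)}{x-x^-}\Big].$$
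For smooth $u$, these are averages of $u'$ and $u''$ over $[x^-,x^+]$.

The operator $\mathcal L=F\nabla+\frac12D\Delta$ generates a chain $Z$ that jumps from $x$ to $x^\pm$ at rate $(D/|x^\pm-x|\pm F)/(2m_h(x))$. These rates are nonnegative because $|F|\le D$. We kill $Z$ when it reaches $1$ and write $P^h_{s,t}\phi(x)=\mathbb E_{s,x}\phi(Z_t)$, with $\phi(1)=0$.

Let $t>0$, $R=t^{1/(1-\gamma)}$ and $0\le p\le2$. Then $\mathcal L(x+R)^p\le C(x+R)^{p+\gamma-1}\le Ct^{-1}(x+R)^p$. Hence the chain does not explode, and
$$P^h_{s,s'}(\cdot+R)^p\le C(\cdot+R)^p\qquad(0\le s\le s'\le t).\tag9$$

Put $\phi^\flat(n)=\int\ell_n\phi\,dm_h$. Since $\int\ell_n\,dm_h=1$, this is an average of $\phi$ over $|x-n|\le1$. It equals $\phi(n)$ if $n<M$ or $h=1$. Define $f^h\ge0$ by
$$\int\phi f^h(t)\,dm_h=\sum_{n\ge2}c_n(0)(P^h_{0,t}\phi)^\flat(n)+\int_0^t\beta_1z(s)^2P^h_{s,t}\phi(2)\,ds.\tag{10}$$
Then $f^h(0)=Ic(0)$. The forward equation is $m_h(x)\partial_tf^h(x)=j^h(x^-)-j^h(x)$, where $j^h(1)=J_1$ and
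$$j^h(x)=\frac{(Ff^h)(x)+(Ff^h)(x^+)}2-\frac{(Df^h)(x^+)-(Df^h)(x)}{2(x^+-x)}.$$

On an edge of length one, $j^h(n)=J_n$. So for $h=1$ formula (10) gives a solution of (1). It is the only nonnegative solution with locally bounded mass, because the difference $d$ of two such solutions satisfies
$$\frac d{dt}\sum_{n\le k}|d_n|\le\alpha_{k+1}|d_{k+1}|=O(k^{\gamma-1}).$$
Since $\nabla x=1$ and $\Delta x=0$, we also have, taking the killing into account,
$$\frac d{dt}\int xf^h\,dm_h=\int Ff^h\,dm_h-\alpha_2f^h(2)+2\beta_1z^2.\tag{11}$$

**Proposition 6.** For admissible $z$, problem (3) has a unique solution $f$, and $f\ge0$. For each $t$ and each continuous $\phi$ of at most linear growth, $\int\phi f^h(t)\,dm_h\to\int\phi f(t)\,dm$ as $h\to0$. The limit depends continuously on $z\in C([0,t])$.

*Proof.* In this proof constants may depend on $M$. Note that $f(M)^2\le2\int f^2dm$.

*Uniqueness.* Let $f$ be the difference of two solutions. Let $\chi(x)=\chi_0(x/k)$, where $\chi_0$ is a smooth cutoff equal to one on $[0,1]$ and $k>M$. By (4), $\chi f\in L^2(\mathcal V)$ has its time derivative in $L^2(\mathcal V')$, so we may test with $\chi^2f$. We have
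$$j\,(\chi^2f)'=-\tfrac12D\chi^2(f')^2+B_1ff'+B_0f^2,$$
with $B_1=(F-\frac12D')\chi^2-\frac12D(\chi^2)'$ and $B_0=(F-\frac12D')(\chi^2)'$. Both $B_1'$ and $B_0$ are bounded uniformly in $k$. Integrating the middle term by parts gives $\frac d{dt}\int\chi^2f^2dm\le C\int f^2dm$. Integrate in time, let $k\to\infty$ and apply Gronwall's lemma.

*Existence.* On an edge of length $h$ above $M$, let a bar denote the mean of the endpoint values and $\partial$ the difference quotient. Then
$$j^h=(\bar F-\tfrac12\partial D)\overline{f^h}-\tfrac12(\bar D-\tfrac12h^2\partial F)\,\partial f^h.$$
The first bracket has bounded difference quotients, and the second is bounded below by a positive constant. Multiply the forward equation by $f^h$ and sum by parts, using $\overline{f^h}\,\partial f^h=\frac12\partial((f^h)^2)$. The terms at infinity vanish because the mass is finite. We get
$$\frac d{dt}\int(f^h)^2dm_h+C^{-1}\sum h|\partial f^h|^2\le C\Big(1+\int(f^h)^2dm_h\Big).$$
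So the piecewise linear interpolants of $f^h$ are bounded in $L^\infty(L^2(m))\cap L^2(\mathcal V)$.

Along a weakly convergent subsequence, the right side of the discrete form of (4) converges for each $t$ and each smooth compactly supported $u$. Hence $f^h(t)$ converges weakly for each $t$, and the limit satisfies (4). By uniqueness the whole family converges.

Split $c(0)$ into a finitely supported part and a part of small mass, and apply (9) with $p=2$ and $p=1$ respectively. This shows that $\int_{x>k}xf^h\,dm_h\to0$ as $k\to\infty$, uniformly in $h$ and $z$. So test functions of linear growth are allowed. The same compactness and uniqueness argument gives continuity in $z$. ∎

## 4. The local comparison

In this section the grid is $\{n\in\mathbb Z:n\le M\}\cup\{M+h,M+2h,\dots\}$ and there is no killing. Let $0<\varepsilon\le1$ and $t\le1/\varepsilon$. We take any functions $F,D$ on $[0,t]\times\mathbb R$, continuous together with two $x$-derivatives, such that
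$$|F|\le D,\qquad L^{-1}\le D\le L,\qquad|\partial_x^kF|+|\partial_x^kD|\le L\varepsilon^k\quad(k=1,2).\tag L$$
Constants here depend only on $L$, and not on $h$, $M$ or $\varepsilon$.

Write $\|\cdot\|_1$ for the norm of $L^1(\mathbb R)$ and $\|\cdot\|_h$ for that of $L^1(m_h)$. The adjoint of $\mathcal L$ with respect to $m_h$ is $\mathcal L^*g=-\nabla(Fg)+\frac12\Delta(Dg)$.

Every grid point except $M$ is midway between its neighbours. Taylor's formula therefore gives
$$|\nabla u-u'|(x)+|\Delta u-u''|(x)\le2\int_{x^-}^{x^+}|u'''|+1_{x=M}\|u''\|_\infty.\tag{12}$$
For $u$ that is integrable together with the derivatives involved, we have
$$\begin{gathered}\|\nabla u\|_h\le\|u'\|_1,\qquad\|\Delta u\|_h\le\|u''\|_1,\qquad\Big|\int u\,dm_h-\int u\,dx\Big|\le\|u'\|_1,\\ \|\nabla u-u'\|_h+\|\Delta u-u''\|_h\le C\|u'''\|_1.\end{gathered}\tag{13}$$
The third bound is the error of the trapezoidal rule. The last follows from (12) and $\|u''\|_\infty\le\|u'''\|_1$.

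**Lemma 7.**

(a) Let $\dot X=F(r,X)$ and $Y=Z-X$, with $|Y_0|\le1$. Then $\mathbb EY_r^2\le C(1+r)$ and $|\mathbb EY_r-\mathbb EY_0|\le C\varepsilon r$ for $r\le t$.

(b) If $|\phi|\le1$ and $t-s\ge1$, then $|P^h_{s,t}\phi(x)-P^h_{s,t}\phi(y)|\le C|x-y|(t-s)^{-1/2}$.

*Proof.* The chain has drift exactly $F$. Its quadratic variation rate is $D$ at $x\ne M$ and at most $2D$ at $M$.

(a) We have $\frac d{dr}\mathbb EY^2\le C\varepsilon\mathbb EY^2+C$, which gives the first bound. Then
$$\frac d{dr}\mathbb EY=F'(r,X)\mathbb EY+O(\varepsilon^2\mathbb EY^2)=O(\varepsilon|\mathbb EY|+\varepsilon),$$
which gives the second.

(b) We couple two chains and use a concave function of their distance, in the manner of [12]. Run independent copies from $x>y$ until their meeting time $\tau$. They jump one at a time and only to neighbouring points, so their difference $d$ is positive before $\tau$.

Let $\lambda=\sqrt{t-s}\ge1$ and $u(d)=1-e^{-d/\lambda}$. Before $\tau$, at least one copy is away from $M$. Jumps have size at most one, $d\,u'(d)\le u(d)$, and $\varepsilon\le\lambda^{-2}$. By Taylor's formula, the generator of the pair applied to $u(d)$ is at most
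$$L\varepsilon u-(2eL)^{-1}\lambda^{-2}(1-u)\le\lambda^{-2}(Cu-C^{-1}).$$
Dynkin's formula for $e^{-C(r-s)/\lambda^2}u(d_r)$ now gives
$$\mathbb P(\tau>t)\le\lambda^{-2}\,\mathbb E(\tau\wedge t-s)\le Cu(x-y)\le C(x-y)/\lambda.$$
Letting the copies move together after $\tau$ proves (b). ∎

**Proposition 8.** Let $\phi$ on the grid and $\phi_1$ on $\mathbb Z$ be bounded by one. Suppose that $\phi_1=\phi^\flat$ or $\phi=I\phi_1$. Then for grid points $x$ and integers $n$ with $|x-n|\le1$,
$$|P^h_{0,t}\phi(x)-P^1_{0,t}\phi_1(n)|\le C(1+t)^{-1/2}.$$

A direct Duhamel argument gives only $O(1)$, because the consistency error decays like $(1+r)^{-3/2}$. We instead test against a Gaussian of large fixed initial variance and obtain an inequality that improves itself. This device is modelled on Bolthausen's proof of the Berry–Esseen theorem [2].

*Proof.* **Step 1: a common comparison function.** Let $\varrho$ be a smooth even probability density supported in $[-1,1]$, and put $\hat\phi(x)=\sum_n\varrho(x-n)\phi_1(n)$. All derivatives of $\hat\phi$ are bounded.

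Let $g\in W^{1,1}(\mathbb R)$. Each of $\int g\hat\phi\,dx$ and $\int g\phi\,dm_h$ differs from $\sum_ng(n)\phi_1(n)$ by at most $\sum_n\operatorname{osc}_{[n-1,n+1]}g\le2\|g'\|_1$. For the second integral, use $\sum_n\ell_n=1$ and $\int\ell_n\,dm_h=1$. Thus
$$\Big|\int g\phi\,dm_h-\int g\hat\phi\,dx\Big|\le4\|g'\|_1,\tag{14}$$
and the same holds with $(\phi_1,m_1)$ in place of $(\phi,m_h)$.

Let $\tilde F=\varrho*F$, $\tilde D=\varrho*D$ and $\mathcal A=\tilde F\partial_x+\frac12\tilde D\partial_x^2$. The differences $\tilde F-F$ and $\tilde D-D$ are $O(\varepsilon^2)$ in $C^2(\mathbb R)$. Let $\psi$ solve
$$(\partial_s+\mathcal A)\psi_s=0,\qquad\psi_t=\hat\phi.$$
The coefficients and terminal datum have bounded $x$-derivatives of all orders. By classical theory so does $\psi$, and the maximum principle holds for bounded functions [16, §§3.1–3.2].

**Step 2: derivatives of $\psi$.** Put $\vartheta=1+t-s\le2/\varepsilon$. We claim that
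$$|\partial_x^k\psi_s|\le C\vartheta^{-k/2},\qquad0\le k\le3.\tag{15}$$
We use Bernstein's method. Let $q_k=\vartheta^{k/2}\partial_x^k\psi$ and $\mathcal D=\partial_s+\mathcal A$. For $1\le i\le3$, the $i$-th derivatives of $\tilde F$ and $\tilde D$ are $O(\varepsilon^{\min(i,2)})=O(\vartheta^{-(i+1)/2})$. Differentiating the equation gives $|\vartheta\mathcal Dq_k|\le C\sum_{i=1}^{k+1}|q_i|$ for $1\le k\le3$, and $\mathcal Dq_0=0$. By Young's inequality, for $0\le k\le3$,
$$\vartheta\mathcal D(q_k^2)=2q_k\,\vartheta\mathcal Dq_k+\tilde Dq_{k+1}^2\ge\frac1{2L}q_{k+1}^2-C\sum_{i=1}^kq_i^2.$$
Hence $\mathcal D\sum_{k=0}^3\eta^kq_k^2\ge0$ for a small constant $\eta>0$. The maximum principle gives (15).

Put $\Phi_s=P^h_{s,t}\phi$, $e_s=\Phi_s-\psi_s$ and
$$\Gamma=\sup_{0\le s\le t}(1+t-s)^{1/2}\|e_s\|_\infty<\infty.$$
It suffices to prove $\Gamma\le C$. Indeed, the same proof applies to $(P^1,\phi_1)$, and (15) bounds $\psi_0(x)-\psi_0(n)$.

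**Step 3: a Gaussian test function.** Fix a grid point $x$ and a time $s$, and put $T=t-s$. Let $K\ge4$ be chosen later; the constants below do not depend on it. If $T\le K$, then $(1+T)^{1/2}|e_s(x)|\le C\sqrt K$. Assume now that $T>K$.

Let $g_r$ be the normal density whose mean and variance solve the linear-noise equations
$$\dot X=F(r,X),\qquad\dot V=2F'(r,X)V+D(r,X),\qquad X_s=x,\quad V_s=K.$$
Then $V_r$ is comparable to $K+r-s$, and $V_r\le C/\varepsilon$. Moreover
$$\partial_rg=-(F_0g)'+\tfrac12D_0g'',\qquad F_0(y)=F(r,X)+F'(r,X)(y-X),\quad D_0=D(r,X).$$
From $\||y-X|^i\partial_y^kg\|_1\le CV^{(i-k)/2}$ and (L) we obtain
$$\|(F_0g)'''\|_1+\|g'''\|_1\le C(V^{-3/2}+\varepsilon V^{-1}),$$
$$\|((F-F_0)g)'\|_1+\|((D-D_0)g)''\|_1\le C(\varepsilon^2V^{1/2}+\varepsilon V^{-1/2}).$$
Both right sides are $O(V^{-3/2})$. Now
$$\partial_rg-\mathcal L^*g=[\nabla(F_0g)-(F_0g)']-\tfrac12D_0[\Delta g-g'']+\nabla((F-F_0)g)-\tfrac12\Delta((D-D_0)g).$$
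Apply (13) to this identity. For $\mathcal A^*$ only the analogues of the last two terms occur, and mollification adds $O(\varepsilon^2)$. Therefore
$$\|\partial_rg-\mathcal L^*g\|_h+\|\partial_rg-\mathcal A^*g\|_1\le CV_r^{-3/2}.\tag{16}$$

**Step 4: the second half of the time interval.** Let $b(r)=\int g_re_r\,dm_h$ and $s'=s+T/2$. By (16) and the backward equations, each of $\int g_r\Phi_r\,dm_h$ and $\int g_r\psi_r\,dx$ changes by $O(T^{-1/2})$ on $[s',t]$. At $r=t$ they differ by $O(T^{-1/2})$, by (14). At $r=s'$, replacing $dx$ by $dm_h$ in the second costs at most $\|(g\psi)'\|_1=O(T^{-1/2})$. Hence $|b(s')|\le CT^{-1/2}$.

**Step 5: the first half.** For $s\le r\le s'$,
$$\dot b=\int(\partial_rg-\mathcal L^*g)\,e_r\,dm_h-\int g_r\,(\mathcal L-\mathcal A)\psi_r\,dm_h.$$
By (12) and (15), $|(\mathcal L-\mathcal A)\psi_r(y)|\le CT^{-3/2}+CT^{-1}1_{y=M}$. Also $\|g_r\|_h\le C$, $g_r(M)\le CV_r^{-1/2}$ and $\|e_r\|_\infty\le2\Gamma T^{-1/2}$. So
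$$|\dot b|\le C\big(\Gamma T^{-1/2}V_r^{-3/2}+T^{-3/2}+T^{-1}V_r^{-1/2}\big).$$
Integrating and using Step 4 gives $|b(s)|\le CT^{-1/2}(1+\Gamma K^{-1/2})$.

**Step 6: conclusion.** Lemma 7(b) and (15) give $|e_s(y)-e_s(x)|\le C|y-x|T^{-1/2}$. By (13), $\int g_s\,dm_h\ge\frac12$ and $\int|y-x|g_s\,dm_h\le C\sqrt K$. Thus
$$|e_s(x)|\le2|b(s)|+C\sqrt K\,T^{-1/2}.$$
Taking the supremum over $(s,x)$ gives $\Gamma\le C\sqrt K+C\Gamma K^{-1/2}$. Choose $K$ so that $CK^{-1/2}\le\frac12$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

We return to the original coefficients. Fix $t>0$ and the weight $w$ of Theorem 1.

**Localisation.** Let $\pi:\mathbb R\to[\frac14,2]$ be smooth, with bounded derivatives, and equal to the identity on $[\frac12,\frac32]$. The chain *localised at $n$* lives on the two-sided grid and has coefficients $F(r,n\pi(y/n))$ and $D(r,n\pi(y/n))$. It has the original rates on $W_n=[n/2,3n/2]$. When time is measured in units of $n^{-\gamma}$, it satisfies (L) with $\varepsilon=1/n$, provided $n\ge4\Lambda$.

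**Lemma 9.** There are constants $n_0$ and $\kappa\in(0,\frac12]$ with the following property. Put $\tau_n=\kappa n^{1-\gamma}$. Let $n\ge n_0$ and $0\le s\le s'\le t$ with $s'-s\le2\tau_n$, and set $v=(s'-s)n^\gamma$. Start the chain at time $s$ from $x$ with $|x-n|\le1$, and let $\sigma$ be the first time at which $|Z-x|\ge n/3$. Then $Z\in W_n$ up to and including time $\sigma$, and
$$\mathbb P(\sigma\le s')\le Cve^{-n/6}\le\tfrac12.\tag{17}$$
Moreover, if $|\phi|\le w$ on $S_h$, then
$$|P^h_{s,s'}\phi(x)-P^1_{s,s'}\phi^\flat(n)|\le Cw(n)(1+v)^{-1/2}.\tag{18}$$

*Proof.* The first assertion holds for $n\ge12$. For $u(y)=\cosh(y-x)$ we have $\mathcal Lu\le C_0n^\gamma u$ on $W_n$. Hence
$$\mathbb P(\sigma\le s')\,(\cosh(n/3)-1)\le e^{C_0v}-1\le C_0ve^{C_0v}.$$
Choosing $\kappa\le1/(12C_0)$ and $n_0$ large gives (17).

In (18), replace both chains by their localisations and $\phi$ by $\phi1_{[n/4,2n]}$. Nothing changes on the event $\sigma>s'$. By the strong Markov property and (9), each expectation changes by at most $Cw(n)ve^{-n/6}$. Since $v\le n$, Proposition 8 applies and gives (18). ∎

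**Proof of Theorem 1.** Let $|\phi|\le w$. Put $\Phi_s=P^h_{s,t}\phi$, $N=\lfloor M/2\rfloor$ and
$$E(s,n)=\Phi_s^\flat(n)-P^1_{s,t}\phi^\flat(n).$$
With $Z$ denoting the chain for $h=1$, define
$$\omega(s,n)=\frac{w(n)1_{n>N}}{\sqrt{1+(t-s)n^\gamma}},\qquad q(n)=w(n)n^{\gamma-3/2}1_{n\ge M/5},\qquad Q(s,n)=\mathbb E_{s,n}\int_s^tq(Z_r)\,dr.$$
We claim that, for suitable constants $C_1$ and $C_2$,
$$|E(s,n)|\le C_1\omega(s,n)+C_2Q(s,n).\tag{19}$$
For $n\ge N$ we have $W_n\subset[M/5,\infty)$. So (17) gives
$$\mathbb E_{s,n}\int_s^{s'}q(Z_r)\,dr\ge C^{-1}w(n)(s'-s)n^{\gamma-3/2}\qquad\text{if }s'-s\le2\tau_n.\tag{20}$$

We prove (19) for $t-s\le k\tau_N$ by induction on $k$. It holds for $k=0$ because $E(t,\cdot)=0$. In the inductive step we treat four cases in order.

*Case 1: $n>N$ and $t-s\le2\tau_n$.* Averaging (18) over $x$ gives (19). This fixes $C_1$.

*Case 2: $n=N$ and $t-s\le2\tau_N$.* The two chains have the same rates below $M$, and $\phi^\flat=\phi$ there. Since $W_N$ lies below $M$, (17) and (9) give
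$$|E(s,N)|\le Cw(N)(t-s)N^\gamma e^{-N/6}.$$
By (20), this is at most $CQ(s,N)$.

*Case 3: $n\ge N$ and $t-s>2\tau_n$.* Put $s'=s+\tau_n$. Then
$$E(s,n)=\big[(P^h_{s,s'}\Phi_{s'})^\flat(n)-P^1_{s,s'}\Phi_{s'}^\flat(n)\big]+\mathbb E_{s,n}E(s',Z_{s'}).$$
Since $|\Phi_{s'}|\le Cw$ by (9), the bracket is $O(w(n)n^{-1/2})$ by (18). Since $t-s'\ge\tau_n$, we have $\omega(s',\cdot)\le Cw(n)n^{-1/2}$ on $W_n$. With (17) and (9), this gives $\mathbb E_{s,n}\omega(s',Z_{s'})\le Cw(n)n^{-1/2}$. The induction hypothesis at time $s'$ and (20) now give
$$|E(s,n)|\le C(1+C_1)w(n)n^{-1/2}+C_2\big[Q(s,n)-C^{-1}w(n)n^{-1/2}\big].$$
This proves (19) if $C_2$ is a large enough constant, independent of $k$.

*Case 4: $n<N$.* The chains coincide until the time $\sigma_N$ at which they hit $N$. Thus $E(s,n)=\mathbb E_{s,n}[E(\sigma_N,N);\sigma_N\le t]$. Cases 2 and 3 give
$$|E(s,n)|\le C_2\,\mathbb E_{s,n}[Q(\sigma_N,N);\sigma_N\le t]\le C_2Q(s,n).$$

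This proves (19). By (10),
$$\int\phi\,(f^h(t)-Ic(t))\,dm_h=\sum_{n\ge2}c_n(0)E(0,n)+\int_0^t\beta_1z^2E(s,2)\,ds.$$
Insert (19). The terms with $\omega$ give the first sum in (5). By (10) with $h=1$, the terms with $Q$ add up to $C_2\int_0^t\sum_nq(n)c_n(s)\,ds$. Take $\phi$ continuous with compact support, let $h\to0$ using Proposition 6, and take the supremum over $\phi$. ∎

**Proof of Corollary 2.** The first bound follows from (5) with $\theta=0$. For the second, let $n_1=\lceil M/5\rceil$ and $U(n)=\sum_{n_1<k\le n}k^{-3/2}$. Then
$$C^{-1}M^{-1/2}1_{n>M/2}\le U(n)\le CM^{-1/2}1_{n\ge M/5}.$$
Take $h=1$. We have $\mathcal LU(n)=0$ for $n<n_1$. For $n\ge n_1$,
$$\mathcal LU(n)\ge F(s,n)(n+1)^{-3/2}-Cn^{\gamma-5/2}\ge C^{-1}n^{\gamma-3/2}.$$
Therefore
$$\sum_nU(n)c_n(0)+C^{-1}\int_0^t\sum_{n\ge M/5}n^{\gamma-3/2}c_n(s)\,ds\le\sum_nU(n)c_n(t)\le CM^{-1/2}\mathcal N(t).$$
This bounds the integral in (5). It also gives $\sum_{n>M/2}c_n(0)\le C\mathcal N(t)$, which bounds the first sum. ∎

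## 6. Proof of Theorem 3

Let $G_h[z](t)=\int x\,(f^h(t)-f^h(0))\,dm_h$ be the mass gained by the clusters. Define $G_0[z]$ in the same way from (3).

**Existence.** Every $z\in C([0,T];[0,\Lambda])$ is admissible. The right side of (6) equals $\mu_1+c_M(0)/6\le\Lambda$. So
$$z\mapsto(c_1(0)-G_0[z])_+$$
maps this convex set into itself. By (9), (11) and Proposition 6, the map is continuous and its range is uniformly Lipschitz in time. Schauder's theorem gives a fixed point $z$.

On any interval where $G_0[z]>c_1(0)$ we have $z=0$, and there $G_0[z]$ is nonincreasing by (11). Since $G_0[z](0)=0$, no such interval exists. Hence (6) holds.

For the estimates, take $\kappa'=\kappa5^{\gamma-1}$. Let $n_*$ be the least integer $n\ge n_0$ with $\tau_n\ge T$. In case (a) it is a constant, and in case (b) it is $\lceil M/5\rceil$. For large $M$, in both cases, $n_*\le M/4$ and $T^{1/(1-\gamma)}\le Cn_*$.

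Let $\tilde c$ solve (1) with datum $c(0)$, driven by the hybrid concentration $z$. By (9) and (10),
$$\sum_{n\ge2}n^p\,(c_n(s)+\tilde c_n(s))\le C(1+\mu_p)\qquad(s\le T,\ 0\le p\le2).\tag{21}$$

**Step 1: consistency of the mass.** Let $t\le T$, $\phi(x)=x$ and $d^h_s(x)=P^h_{s,t}\phi(x)-x$. For $n\ge n_*$, let $X$ solve $\dot X=F(r,n\pi(X/n))$ with $X_s=n$. Localising at $n$ changes $d^h_s(x)$ by $O(tn^{1+\gamma}e^{-n/6})$ when $|x-n|\le1$, by (17) and (9). So Lemma 7(a) gives, for every $h$,
$$|d^h_s(x)-(X_t-n)|\le Ctn^{\gamma-1}\qquad(|x-n|\le1).\tag{22}$$
By (10),
$$G_h[z](t)-G_1[z](t)=\sum_{n\ge2}c_n(0)\big[(d^h_0)^\flat(n)-d^1_0(n)\big]+\int_0^t\beta_1z^2\,[d^h_s(2)-d^1_s(2)]\,ds.$$
By (22), the sizes $n>N$ contribute at most $Ct\sum_{n>N}n^{\gamma-1}c_n(0)\le CtM^{\gamma-2}$. For $n\le N$, the argument of Cases 2 and 4 above gives $|d^h_s(n)-d^1_s(n)|\le CtM^2e^{-N/6}$. These terms have total weight at most $C(1+t)\le CM$. Letting $h\to0$, we get
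$$|G_0[z](t)-G_1[z](t)|\le CtM^{\gamma-2}.\tag{23}$$

**Step 2: the monomer concentration.** For $|\phi(n)|\le n$, let $\Phi_s=P^1_{s,t}\phi$, with the chain driven by $z$. Differentiating $\sum_n\Phi_s(n)c_n(s)$ gives
$$\sum_{n\ge2}\phi(n)(\tilde c_n-c_n)(t)=\int_0^t(z-c_1)\Big[\sum_{n\ge2}\beta_nc_n\,(\Phi_s(n+1)-\Phi_s(n))+\beta_1(z+c_1)\Phi_s(2)\Big]ds.\tag{24}$$
To justify this, regard $z$ and $c_1$ as given functions. For finitely supported data the sums converge by (9) with $p=2$. The general case follows by superposition, since the bounds below give absolute convergence.

For $n\le n_*$ we have $|\Phi_s(n)|\le Cn_*$. Let $B$ bound the part of the bracket in (24) that comes from the sizes $n<n_*$ and from $\beta_1$. In case (a) we can take $B=C$. In case (b), (17) gives
$$\sum_{2\le n<n_*}c_n(s)\le C\sum_{n>M/2}ne^{-n/6}c_n(0)\le Ce^{-M/12},$$
so we can take $B=CM^2e^{-M/12}$.

Take $\phi(n)=n$. For $n\ge n_*$, (22) with $x=n$ and $x=n+1$ gives $|\Phi_s(n+1)-\Phi_s(n)|\le C$. Also $\sum_{n\ge n_*}\beta_nc_n\le Cn_*^{\gamma-1}$. The two conservation laws give $z-c_1=G_1[c_1]-G_0[z]$. So (23) and (24) yield
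$$|z-c_1|(t)\le CtM^{\gamma-2}+C(B+n_*^{\gamma-1})\int_0^t|z-c_1|\,ds.$$
In both cases $T(B+n_*^{\gamma-1})\le C$. Gronwall's lemma proves (7).

**Step 3: the size distribution.** Take $|\phi(n)|\le n^\theta$. For $n\ge n_*$, (18) with $h=1$ and $x=n+1$ gives
$$\beta_n|\Phi_s(n+1)-\Phi_s(n)|\le Cn^{\theta+\gamma/2}(t-s)^{-1/2}.$$
Use this in (24), together with (7), (21) and $Bt\le C\sqrt t$. We obtain
$$\sum_{n\ge2}n^\theta|\tilde c_n(t)-c_n(t)|\le Ct^{3/2}M^{\gamma-2}(1+\mu_{\theta+\gamma/2}).\tag{25}$$
The same bound holds for $\int x^\theta|I\tilde c-Ic|\,dm$.

Finally apply Theorem 1 to $f$ and $\tilde c$. Since $w(n)\le Cn^\theta$ for $n\ge M/5$, (21) with $p=1$ gives
$$\int x^\theta|f(t)-I\tilde c(t)|\,dm\le CM^{\theta-1}\big[(1+tM^\gamma)^{-1/2}+tM^{\gamma-3/2}\big].$$
The second term in the bracket is at most a constant times the first, because $tM^\gamma\le CM$. This proves (8). ∎

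## 7. Proof of Theorem 4

The error comes from the third cumulant of the jumps, which we detect with a characteristic function.

**The driven problem.** Put $n=3M$, $\varepsilon=1/n$ and $v=tn^\gamma$. Localise at $n$ and rescale time. Since $W_n\subset(M,\infty)$, we may also replace the grid by $h\mathbb Z$; Lemma 7(a) holds there with the same proof. For large $A$, (17) shows that these changes alter expectations of functions bounded by one by $O(ne^{-n/6})$. The rescaled drift has constant sign and satisfies $|F|\ge C^{-1}$.

Start $Z$ with the law $\ell_nm_h$, which has mean $n$. Let
$$\dot X=F(r,X),\quad X_0=n,\qquad\dot\xi=-F'(r,X)\xi,\quad\xi_0=v^{-1/2}.$$
On $[0,v]$, $\xi_r$ is comparable to $v^{-1/2}$. Put $Y=Z-X$ and $\chi_h(r)=\mathbb Ee^{i\xi_rY_r}$. Then $\chi_h(0)=1+O(1/v)$, and
$$\dot\chi_h=\mathbb E\,e^{i\xi Y}\Big[iF(Z)\frac{\sin h\xi}h+D(Z)\frac{\cos h\xi-1}{h^2}-i\xi F(X)-i\xi F'(X)Y\Big].$$
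We have $F(Z)-F(X)-F'(X)Y=O(\varepsilon^2Y^2)$. Both $F(Z)-F(X)$ and $D(Z)-D(X)$ are $O(\varepsilon|Y|)$. By Lemma 7(a), $\mathbb EY^2\le Cv$. Expanding the sine and cosine therefore gives
$$\dot\chi_h=-\Big[\tfrac12D(X)\xi^2+\tfrac i6h^2F(X)\xi^3\Big]\chi_h+O(\varepsilon v^{-1/2}+v^{-2}).$$
Hence, uniformly in $h$,
$$\chi_h(v)=e^{-a-ih^2b}+O(\varepsilon v^{1/2}+v^{-1}),\qquad a=\tfrac12\int_0^vD(X)\xi^2dr,\quad b=\tfrac16\int_0^vF(X)\xi^3dr.$$
Here $0\le a\le C$, and $|b|$ is comparable to $v^{-1/2}$.

Let $\phi(x)=\zeta(x)e^{i\xi_v(x-X_v)}$. Here $0\le\zeta\le1$ is continuous, compactly supported in $(M,\infty)$, and equal to one within distance one of $W_n$. For integers $k\in W_n$, symmetry of $\ell_k$ gives $\int\ell_k\phi\,dx=\phi(k)+O(1/v)$. Therefore
$$M\int\phi\,Ic(t)\,dx=\chi_1(v)+O(1/v),\qquad M\int\phi f^h(t)\,dm_h=\chi_h(v)+O(1/v).$$
Letting $h\to0$, we get
$$M\int_M^\infty|f(t)-Ic(t)|\,dx\ge e^{-a}|1-e^{-ib}|-Cv^{-1/2}(\varepsilon v+v^{-1/2}).$$
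For large $A$, the right side is at least $C^{-1}v^{-1/2}$, with $C$ independent of $A$.

**The nonlinear problem.** For large $A$ we are in case (b) of Theorem 3. By (22) and $|X_t-n|\le Ctn^\gamma$, we have $|z(s)-z(0)|\le CtM^{\gamma-1}\le C/A$ for $s\le t$. So $|F|\ge x^\gamma/\Lambda$ on $[0,t]\times[\Lambda,\infty)$, and the bound just proved holds for $f-I\tilde c$. By (25) with $\theta=1$, replacing $\tilde c$ by $c$ costs at most $Cv^{3/2}M^{-2}\le CA^{-2}v^{-1/2}$. Increasing $A$ completes the proof. ∎

## 8. Proof of Theorem 5

The forward operator maps the constant function $1$ to a function bounded above by $C$. The maximum principle, applied first to the chains killed at a finite size, gives
$$0\le f^h\le H:=C_T\Big(\beta_1+\sup_{n\ge2}c_n(0)\Big)\qquad\text{on }[0,T],\text{ for every }h.$$
This settles bounded $x$. So let $n\ge n_0$ satisfy $\tau_n\ge T$.

Since $z$ is constant, $u^h=Df^h/D(n)$ satisfies on $W_n$
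$$\partial_tu^h=\tfrac12D\Delta u^h-D\nabla\Big(\frac FDu^h\Big)=\big(-F\nabla+\tfrac12D\Delta\big)u^h+O(Hn^{\gamma-1}),$$
because $(F/D)'=O(1/n)$ there. Put $\phi_1=u^1(0)1_{[n/4,2n]}$. Then $u^h(0)=I\phi_1+O(H/n)$ on $W_n$.

Let $\check P^h$ be the transition operator of the localised chain with coefficients $(-F,D)$. Condition (L) and the proof of (17) are unchanged by this change of sign. Apply Dynkin's formula to $u^h(t-r,Z_r)$, stopped at $\sigma$. For $|x-n|\le1$ it gives
$$u^h(t,x)=\check P^h_{0,t}(I\phi_1)(x)+O(Htn^{\gamma-1}+H/n).$$
Subtract the same formula with $h=1$ and $x=n$, and apply Proposition 8. Since $u^1(t,n)=c_n(t)$ and $u^h(t,x)=f^h(t,x)+O(H/n)$, we obtain
$$|f^h(t,x)-c_n(t)|\le CH\big[(1+tn^\gamma)^{-1/2}+tn^{\gamma-1}\big].$$
This holds for both integers adjacent to $x$, and hence with $Ic(t)(x)$ in place of $c_n(t)$. The bound passes to the weak limit $h\to0$. ∎
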